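\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\CE}{\mathcal E}
\newcommand{\CS}{\mathcal S}
\newcommand{\CR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Centered fractional maximal function: the endpoint constant]{The order of the endpoint Sobolev constant for the centered fractional maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to absolute factors, the best constant in the inequality $\|\nabla M_\beta f\|_{d/(d-\beta)}\le C\|\nabla f\|_1$ for the centered fractional maximal function, for all $d\ge1$ and all $0<\beta<d$. No symmetry of $f$ is assumed, and the characteristic function of a ball is extremal up to an absolute factor. In particular, the constant stays bounded as $\beta\to0$, and it has order $d^{(1+\beta)/2}\log d$ for $0<\beta\le1$ and $d\ge2$. The main ingredient measures how far $\nabla M_\beta f$ can leave a cone around the local direction of $\nabla f$.
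\end{abstract}
\maketitle

\section{Introduction}

For $0\le\beta<d$ and a locally integrable $f$ on $\R^d$, consider the centered fractional maximal function
\[
M_\beta f(x):=\sup_{r>0}\frac{r^\beta}{|B(x,r)|}\int_{B(x,r)}|f(y)|\dd y .
\]
Its action on $W^{1,p}(\R^d)$, $p>1$, was described by Kinnunen \cite{K} for $\beta=0$ and by Kinnunen and Saksman \cite{KS} for $\beta>0$. Our subject is the endpoint inequality
\begin{equation}\label{eq:main}
\|\nabla M_\beta f\|_{L^q(\R^d)}\le C\,\|\nabla f\|_{L^1(\R^d)},\qquad q=\frac d{d-\beta}.
\end{equation}

For $1\le\beta<d$, Carneiro and Madrid \cite{CM} deduced \eqref{eq:main} from \cite{KS}. For $0<\beta<1$, Beltran and Madrid \cite{BM} proved it on the line and for radial functions in every dimension, following the non-centered results of \cite{CM,LM}. They also proved the continuity of $f\mapsto|\nabla M_\beta f|$ in those cases. The radial assumption was then removed, by Weigt \cite{W} for the inequality and in \cite{BGMW} for the continuity. The case $\beta=0$ is the question of Haj\l asz and Onninen \cite{HO}. It was settled by Kurka \cite{Ku} for $d=1$, and in 2026 by OpenAI \cite{OAI} for $d=2$ and by Long \cite{Lo} for all $d\ge 2$.

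These works leave open the size of the best constant $C(d,\beta)$ in \eqref{eq:main}. The proofs in \cite{BM,W} use that intersecting optimal balls with comparable averages have comparable radii. The comparison deteriorates exponentially in $1/\beta$, and so the resulting constants blow up as $\beta\to0$. For instance, the constant of \cite{BM} on the line grows like $144^{1/\beta}$. As for the dimension, Carneiro and Weigt \cite{CW} showed that the constant for $\beta=0$ is at least $c\sqrt d\log d$, with a matching upper bound for radial decreasing functions and for radial characteristic functions.

Our main result gives the order of $C(d,\beta)$ in the whole fractional range. Here $\sigma_d$ is the area of the unit sphere of $\R^d$.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $0<\beta<d$. The best constant for which \eqref{eq:main} holds for all $f\in W^{1,1}(\R^d)$ satisfies
\begin{equation}\label{eq:order}
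C(d,\beta)\sim\sigma_d^{-\beta/d}\,\frac{d-\beta}{\sqrt{1+d-\beta}}\,\log\Big(2+\frac d{1+\beta}\Big),
\end{equation}
with absolute implicit constants. The upper bound holds for every $f\in BV(\R^d)$, with $|Df|(\R^d)$ in place of $\|\nabla f\|_1$. The lower bound is given by the characteristic function of a ball, and it persists if \eqref{eq:main} is restricted to smooth radial functions.
\end{theorem}

Since $\sigma_d^{1/d}\sim d^{-1/2}$, we obtain the following in the range considered in \cite{BM}.

\begin{corollary}\label{cor}
Let $0<\beta<1$. Then $C(1,\beta)\sim1-\beta$, and $C(d,\beta)\sim d^{(1+\beta)/2}\log d$ for $d\ge2$. In particular, $C(d,\beta)$ stays bounded as $\beta\to0$.
\end{corollary}

Letting $\beta\to0$ in Corollary \ref{cor} bounds the variation of $M_0f$. A proof that is uniform in $\beta$ must therefore deal with the difficulties of the case $\beta=0$. We do not use the results of \cite{OAI,Lo}, but the argument shares several ideas with those papers. One is to pair the gradient of the maximal function with a direction that changes rarely across scales, and then to integrate by parts. Lemmas \ref{lem:pivot} and \ref{lem:shell} are versions for balls of the pivot identities and the shell concentration estimates in \cite[Sections 3 and 4]{Lo}. The passage from $L^q$ to an $L^1$ estimate comes from \cite{LM,BM}, and the lower bound adapts the example of \cite{CW}.

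The additional ingredients are an identity for spherical means of gradients which produces the factor $\sqrt d$ (Lemma \ref{lem:sphere}), a descent through smoothed functions with only polynomial losses in $d$ (Lemma \ref{lem:step}), and a summation over scales that is free of the dimension and uniform in $\beta$ (Section \ref{sec:small}). We do not find the exact value of $C(d,\beta)$, and we do not know whether balls are exact extremizers.

\medskip
\textit{Structure of the paper.} Section \ref{sec:prelim} fixes notation and collects formulas for the derivative. The upper bound for $\beta\ge1$ is proved in Section \ref{sec:large}. Section \ref{sec:cone} contains the cone estimate, which is summed over scales in Section \ref{sec:small} to give the upper bound for $\beta\le1$ and $d\ge2$. The line is treated in Section \ref{sec:line} and the lower bound in Section \ref{sec:lower}.

\section{The derivative of $M_\beta f$ and averages of $\nabla f$}\label{sec:prelim}

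All constants $C,c$, and those implicit in $\lesssim$ and $\sim$, are absolute. We write
\[
\gamma:=d-\beta,\qquad q:=d/\gamma,\qquad L:=\log\big(2+d/(1+\beta)\big),
\]
and we often use $d(q-1)=\beta q$ and $1-1/q=\beta/d$. Put $B_r=B(0,r)$ and $\omega_d=|B_1|=\sigma_d/d$. The mean of $h$ over $B(x,r)$ is $A_rh(x)$, and $P(E)$ is the perimeter of $E$. For $w\ge0$ we set $w^{[\rho]}(x):=\sup_{B(x,\rho)}w$.

Since $M_\beta$ is sublinear and of weak type $(1,q)$ with $q>1$, convergence $f^n\to f$ in $L^1$ implies $M_\beta f^n\to M_\beta f$ in $L^1_{loc}$. By weak compactness in $L^q$,
\begin{equation}\label{eq:lsc}
\|\nabla M_\beta f\|_q\le\liminf_{n\to\infty}\|\nabla M_\beta f^n\|_q,
\end{equation}
and $M_\beta f$ is weakly differentiable if the right-hand side is finite. Approximating $|f|$ strictly in $BV$, we see that it suffices to prove the upper bound for nonzero $0\le f\in C_c^\infty(\R^d)$. Such an $f$ is fixed until the end of Section \ref{sec:line}. Set
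\[
g:=\nabla f,\qquad u(x,r):=A_rf(x),\qquad v(x,r):=A_rg(x),\qquad F:=M_\beta f .
\]
Then
\begin{equation}\label{eq:dr}
r\,\partial_ru(x,r)=\frac1{|B_r|}\int_{B(x,r)}g(y)\cdot(y-x)\dd y .
\end{equation}

If $I$ is $(0,\infty)$ or a compact subinterval, then $F_I:=\sup_{r\in I}r^\beta u(\cdot,r)$ is Lipschitz and the supremum is attained. If $r$ is a maximizer at $x$, the function $F_I-r^\beta u(\cdot,r)$ has a minimum at $x$. Hence, at every point of differentiability,
\begin{equation}\label{eq:grad}
\nabla F_I(x)=r^\beta v(x,r)\quad\text{for every maximizer }r\in I.
\end{equation}
Let $r(x)$ be the least maximizer for $F$. At $r=r(x)$ we have $r\partial_ru=-\beta u$, so the mean of $f$ over $\partial B(x,r)$ is $\gamma u/d$. The divergence theorem then gives the bound of Kinnunen and Saksman,
\begin{equation}\label{eq:KS}
|\nabla F(x)|\le\gamma\,r(x)^{\beta-1}u(x,r(x)).
\end{equation}

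We now introduce the scales used for $\beta\le1$. Let
\[
\Lambda:=2^{20}d,\qquad \ell_k:=\Lambda^k,\qquad \phi_k:=\chi_{B_{\ell_k}}/|B_{\ell_k}|\qquad(k\in\Z).
\]
The gradient of $\phi_k$ is a measure of total variation $d/\ell_k$. For a function $h$ write $h_k:=(\phi_k*\phi_{k-1}*\cdots)*h$. The kernel here is a probability density supported in $B_{2\ell_k}$. Thus $g_k=\nabla f_k=\phi_k*g_{k-1}$, and $\|g_k\|_1$ is nonincreasing in $k$ and at most $\|g\|_1$. By telescoping,
\begin{equation}\label{eq:energy}
\CE_k:=\sum_{j\ge1}2^{-j}\big(\|g_{k-j}\|_1-\|g_{k+1}\|_1\big)\qquad\text{satisfies}\qquad\sum_{k\in\Z}\CE_k\le3\|g\|_1 .
\end{equation}
The function $\phi_k*\cdots*\phi_{k-j+1}*|g_{k-j}|-|g_k|$ is nonnegative and has integral $\|g_{k-j}\|_1-\|g_k\|_1$. Therefore, for $0\le w\le1$,
\begin{equation}\label{eq:transfer}
\sum_{j\ge1}2^{-j}\int w\,|g_{k-j}|\le\int w^{[2\ell_k]}|g_k|+\CE_k .
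\end{equation}

\begin{lemma}\label{lem:H}
Let $H_k(x):=\int_0^{\ell_k}|\partial_su(x,s)|\dd s$. If $0\le w\le1$, then
\[
\int w\,\Big(|v(\cdot,\ell_k)|+\frac{H_k}{\ell_k}\Big)\lesssim\int w^{[4\ell_k]}|g_k|+\CE_k .
\]
\end{lemma}

\begin{proof}
Let $s\le\ell_k$. By \eqref{eq:dr}, both $v(\cdot,s)$ and $\partial_su(\cdot,s)$ have the form $K*g$, where $K$ is supported in $B_s$, $\|K\|_1\le1$ and $\|K-K(\cdot-z)\|_1\lesssim d|z|/s$. Write
\[
K*g=K*g_{k-1}+\sum_{j\ge2}(K-K*\phi_{k-j+1})*g_{k-j}.
\]
The kernel acting on $g_{k-j}$, $j\ge2$, is supported in $B_{2\ell_k}$ and has $L^1$ norm
\[
\lesssim\min(1,d\ell_{k-j+1}/s)\lesssim2^{-j}(\ell_k/s)^{1/2}.
\]
Take $s=\ell_k$ for the first term, integrate in $s$ for the second, and apply \eqref{eq:transfer} to $w^{[2\ell_k]}$.
\end{proof}

\section{The case $\beta\ge1$}\label{sec:large}

In this range the problem reduces to a sublinear one. Let $\rho=1+1/\beta$, so that $2\le\rho^\beta\le3$. At $r=r(x)$ we have $u(x,\rho r)\le u(x,r)/2$. By \eqref{eq:KS},
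\[
|\nabla F|\le2\gamma\,\mathcal Tf,\qquad\text{where}\qquad\mathcal Tf:=\sup_{r>0}r^{\beta-1}|A_rf-A_{\rho r}f| .
\]
By Minkowski's inequality, the coarea formula and scaling, the upper bound in \eqref{eq:order} follows from the next estimate.

\begin{proposition}
Let $1\le\beta<d$, and let $E$ be a bounded set with $P(E)=\sigma_d$. Then $\|\mathcal T\chi_E\|_q\lesssim\sigma_d^{1/q}(1+\gamma)^{-1/2}L$.
\end{proposition}

\begin{proof}
The isoperimetric inequality gives $|E|\le\omega_d$. Let $O_r(x)$ be the oscillation of $s\mapsto A_s\chi_E(x)$ on $[r,\rho^2r]$. Then $|A_s\chi_E-A_{\rho s}\chi_E|\le O_r$ for all $r\in[s/\rho,s]$, and $\log\rho\sim1/\beta$. Hence
\[
\|\mathcal T\chi_E\|_q^q\le C^q\sigma_d\int_0^\infty J(r)\frac{\dd r}r,\qquad J(r):=\sigma_d^{-1}\beta\,r^{(\beta-1)q}\|O_r\|_q^q .
\]
We estimate $J$ in two ways. The mean of $|z_1|$ over $B_1$ is at most $d^{-1/2}$, so \eqref{eq:dr} gives $\|\partial_sA_s\chi_E\|_1\le\sigma_d/\sqrt d$. Thus $\|O_r\|_1\lesssim r\sigma_d/(\beta\sqrt d)$. Since also $O_r\le\min(1,r^{-d})$, we get
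\begin{equation}\label{eq:J1}
J(r)\lesssim d^{-1/2}\,r^{1-q}\min(r^{\beta q},1).
\end{equation}

Next, $|B(y,s)\cap B(y',s)|\le|B_s|\exp(-d|y-y'|^2/8s^2)$. Separating the pairs $y,y'\in E$ with $|y-y'|\le1/2$ from the others, we find for $s\ge1/4$ that
\[
\|A_s\chi_E\|_2^2\le\omega_ds^{-d}\big(2^{-d}+\exp(-d/32s^2)\big)\le2\omega_ds^{-d}\exp(-d/32s^2).
\]
Interpolate with $\|A_s\chi_E\|_1\le\omega_d$ if $q\le2$, and with $\|A_s\chi_E\|_\infty\le s^{-d}$ if $q\ge2$. Since $d\min(1,q-1)\ge\beta$, this gives
\[
\|A_s\chi_E\|_q^q\le2\omega_ds^{-\beta q}\exp(-\beta/32s^2).
\]
Now $A_s\chi_E\le3A_{s'}\chi_E$ for $s\le s'\le(1+1/d)s$. So $O_r$ is at most three times the maximum of $O(d/\beta)$ averages with radii in $[r,\rho^2r]$, and
\begin{equation}\label{eq:J2}
J(r)\le C^qr^{-q}\exp(-c\beta/r^2)\qquad(r\ge1/4).
\end{equation}

By \eqref{eq:J1}, the range $r\le1/4$ contributes at most $Cd^{-1/2}4^{-(\beta-1)q}$ to $\int J\dd r/r$. This is at most $C^qd^{-q/2}$, because $d^{(q-1)/2}=d^{\beta q/2d}\le4^{\beta q}$.

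If $\beta\ge d/2$, then $q\ge2$ and $q/\beta\le2/\gamma$. By \eqref{eq:J2}, the range $r\ge1/4$ contributes at most
\[
C^q\min\big(4^q,\Gamma(q/2)(c\beta)^{-q/2}\big)\le C^q(1+\gamma)^{-q/2}.
\]

If $\beta<d/2$, then $q<2$. The ranges $1/4\le r\le\beta/\sqrt d$ and $r\ge\sqrt d$ contribute $O(d^{-q/2})$ by \eqref{eq:J2}; in the first we use $\exp(-c\beta/r^2)\lesssim r^4/\beta^2$. For $\beta/\sqrt d\le r\le\sqrt d$, \eqref{eq:J1} and $q-1\le2\beta/d$ give
\[
J(r)\lesssim d^{-q/2}(d/\beta)^{q-1}\lesssim d^{-q/2}.
\]
This range has logarithmic length $\log(d/\beta)\lesssim L$. As $1+\gamma\le d$, in all cases $\int J\dd r/r\le C^q(1+\gamma)^{-q/2}L$.
\end{proof}

\section{Relation between the directions of $\nabla M_\beta f$ and $\nabla f$}\label{sec:cone}

From now until the end of Section \ref{sec:line}, $0<\beta\le1$. For a unit vector $e$ and $\xi\in\R^d$ define
\[
\psi_e(\xi):=|\xi|-e\cdot\xi,\qquad\Psi_e(\xi):=(|\xi|-2e\cdot\xi)_+ .
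\]
Both functions are convex and positively homogeneous, and $\Psi_e\le2\psi_e$. If $\Psi_e(A_sG(x))>0$ for a vector field $G$, then $e\cdot A_sG(x)\le\frac12A_s|G|(x)$, and so
\begin{equation}\label{eq:bad}
|A_sG(x)|\le A_s|G|(x)\le2A_s[\psi_e(G)](x).
\end{equation}

Let $r_k(x)$ be the least maximizer of $r^\beta u(x,r)$ on $I_k:=[\ell_{k-1},\ell_k]$, and put
\[
V_k(x):=v(x,r_k(x)),\qquad K_d:=\sqrt d\log\Lambda\sim\sqrt d\log(2d).
\]
This section proves the following cone estimate.

\begin{proposition}\label{prop:cone}
For every unit vector $e$, Borel set $\Omega$ and $k\in\Z$,
\[
\int_\Omega\Psi_e(V_k)\lesssim K_d\sum_{j\ge1}2^{-j}\int_{\Omega+B_{4\ell_k}}\psi_e(g_{k-j}).
\]
\end{proposition}

We drop the subscript $e$ from $\psi$ and $\Psi$ in the rest of the section.

\subsection{Three auxiliary lemmas}

The first lemma is the source of the factor $\sqrt d$. It uses that $G$ is a gradient.

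\begin{lemma}\label{lem:sphere}
Let $G=\nabla h$ with $h\in C_c^\infty(\R^d)$, and let $0<R_0<R_1$. Then
\[
\int_\Omega\sup_{R_0\le r\le R_1}\Psi(A_rG)\lesssim\sqrt d\,\Big(1+\log\frac{R_1}{R_0}\Big)\int_{\Omega+B_{R_1}}\psi(G).
\]
\end{lemma}

\begin{proof}
Fix $x$ and put $V(r)=A_rG(x)$. Let $S[\,\cdot\,]$ denote the mean over unit vectors $\theta$, with $h$ and $G$ evaluated at $x+r\theta$. Write $\tau=\theta\cdot e$, and let $\perp$ denote projection onto $e^\perp$. We have $rV=d\,S[h\theta]$ and $rV'=d(S[G]-V)$. Differentiating the first formula gives
\begin{equation}\label{eq:I1}
V+rV'=d\,S[(\theta\cdot G)\theta],\qquad S[G-(\theta\cdot G)\theta]=(1-1/d)V .
\end{equation}
For $e'\perp e$, the field $\tau e'-(\theta\cdot e')e$ generates rotations of the sphere. The derivative of $\tau h(x+r\theta)$ along it has mean zero, whence
\[
S[\tau^2G^\perp-\tau(G\cdot e)\theta^\perp]=r^{-1}S[h\theta^\perp]=V^\perp/d .
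\]
Inserting this in the first identity of \eqref{eq:I1}, we obtain
\[
rV'=d\,S\big[\tau^2G+(\theta\cdot G^\perp)\theta\big]-V-V^\perp .
\]
Where $\Psi(V)>0$ we have $\Psi(V)'=\zeta\cdot V'$ with $\zeta=V/|V|-2e$. Since $\zeta\cdot G\le2\psi(G)$ and $|\zeta|\le3$, there
\begin{equation}\label{eq:I2}
r\,\Psi(V)'\le2d\,S[\tau^2\psi(G)]+3d\,\Theta+6|V|,\qquad\Theta:=S\big[|\theta\cdot G^\perp|\big],
\end{equation}
and $|V|\le2A_r[\psi(G)]$ by \eqref{eq:bad}.

If $d=1$, then $\Theta=0$. Otherwise, the $e$-component of the second identity of \eqref{eq:I1} gives
\[
S[(1-\tau^2)|G|]\le\Pi+\Theta,\qquad\Pi:=S[\psi(G)]+2A_r[\psi(G)].
\]
By the Cauchy--Schwarz inequality, $\Theta^2\le Q(\Pi+\Theta)$, where
\[
Q:=S\Big[\frac{(\theta\cdot G^\perp)^2}{(1-\tau^2)|G|}\Big].
\]
Hence $\Theta\le Q+\sqrt{Q\Pi}\le2\sqrt d\,Q+\Pi/\sqrt d$.

Now integrate over $x\in\Omega$ and use Fubini's theorem. The mean of $\tau^2$ is $1/d$. For a fixed vector $G$, the mean of the integrand of $Q$ is $|G^\perp|^2/((d-1)|G|)\le2\psi(G)/(d-1)$. Thus \eqref{eq:I2} yields
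\[
\int_\Omega r\,(\Psi(V)')_+\dd x\lesssim\sqrt d\int_{\Omega+B_{R_1}}\psi(G)\qquad(R_0<r<R_1).
\]
Integrate against $\dd r/r$, and add the bound $\Psi(A_{R_0}G)\le2A_{R_0}[\psi(G)]$.
\end{proof}

\begin{lemma}\label{lem:pivot}
Let $G$ be the gradient of a smooth function, let $a$ be bounded, compactly supported and radial about $x$, and let $y_0\ne x$. Then
\[
|y_0-x|\,\Big|\int aG\Big|\le\int|a(y)|\,|y-y_0|\,|G(y)|\dd y+\Big|\int a(y)\,G(y)\cdot(y-x)\dd y\Big| .
\]
\end{lemma}

\begin{proof}
Let $w$ be a unit vector and $z=x-y_0$. The linear map
\[
T\xi=|z|^{-2}\big((w\cdot z)\xi+(z\cdot\xi)w-(w\cdot\xi)z\big)
\]
has norm $1/|z|$ and satisfies $Tz=w$. It has the form $\lambda\,\mathrm{Id}+T_0$, with $|\lambda|\le1/|z|$ and $T_0$ skew-symmetric. So $w=T(y-y_0)-\lambda(y-x)-T_0(y-x)$. Pair this with $aG$ and integrate. The last term contributes zero, since $a$ is invariant under rotations about $x$.
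\end{proof}

The third lemma says that a thin shell rarely carries substantial mass at two separate places. Given $\delta>0$, write $\CS(x,s):=\{y:||y-x|-s|\le2\delta\}$.

\begin{lemma}\label{lem:shell}
Let $\mu$ be a finite absolutely continuous measure, $m>0$, $0<\rho<1$ and $0<\delta\le\min(\rho^2/30,1/(4\Lambda))$. Suppose that for every $x$ in a Borel set $A$ there is $s\in[1/\Lambda,1]$ such that
\[
\mu(B(x,s))\le m\qquad\text{and}\qquad\mu\big(\CS(x,s)\setminus B(y,\rho)\big)\ge\rho^2m\quad\text{for all }y\in\CS(x,s).
\]
Then $|A|\lesssim\Lambda^2\delta\rho^{-6}\,|A+B_{\Lambda^{-2}}|$.
\end{lemma}

\begin{proof}
Let $s_x$ be the least admissible radius at $x\in A$, and put $\varrho(x,y):=\mu(B(x,|x-y|))$. Call $(x,y)$ a \emph{pair} if $x\in A$, $y\in\CS(x,s_x)$ and $\varrho(x,y)\le2m$. As $\mu$ does not charge spheres, for each $x\in A$ the points $y$ paired with $x$ have mass at least $\min(\mu(\CS(x,s_x)),m)\ge\rho^2m$.

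Fix $y$ and a unit vector $\theta$, and let $x_t=y+t\theta$. The balls $B(x_t,t)$ increase with $t$. Indeed,
\[
|y'-x_t|^2-t^2=|y'-y|^2\big(1-t\kappa(y')\big),\qquad\kappa(y'):=\frac{2\theta\cdot(y'-y)}{|y'-y|^2}.
\]
Suppose that $(x_t,y)$ is a pair. For $y'\in\CS(x_t,s_{x_t})\setminus B(y,\rho)$, this identity gives $|1-t\kappa(y')|\le12\delta/\rho^2$. With $\tau=30\delta/\rho^2$, the point $y'$ therefore lies in the ball with parameter $t\exp(\tau)$, but not in the one with parameter $t\exp(-\tau)$. So the nondecreasing function $\min(\varrho(x_t,y),3m)$ grows by at least $\rho^2m$ between these two parameters. It follows that the set of such $t$ has $\dd t/t$-measure at most $6\tau/\rho^2$.

If this set is nonempty, let $t_0\in[1/(2\Lambda),2]$ be its supremum. Its measure with respect to $t^{d-1}\dd t$ is then $\lesssim t_0^d\delta\rho^{-4}$. On the other hand, the interval $(t_0-\Lambda^{-2},t_0)$ has measure $\gtrsim\Lambda^{-2}t_0^{d-1}$, and on it $x_t\in A+B_{\Lambda^{-2}}$ and $\varrho(x_t,y)\le2m$. Integrating in $\theta$,
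\[
|\{x:(x,y)\text{ is a pair}\}|\lesssim\Lambda^2\delta\rho^{-4}\,\big|\{x\in A+B_{\Lambda^{-2}}:\varrho(x,y)\le2m\}\big| .
\]
Integrate against $\dd\mu(y)$, and note that $\mu\{y:\varrho(x,y)\le2m\}\le2m$ for every $x$.
\end{proof}

\subsection{Passing to a smoother function}

By dilation, it suffices to prove Proposition \ref{prop:cone} for $k=0$. Put $I=[1/\Lambda,1]$ and
\[
\varepsilon_l=\Lambda^{-l},\qquad\delta_l=\Lambda^{-l/2},\qquad\rho_l=\Lambda^{-l/16},\qquad J_l=[1/\Lambda+2\varepsilon_l,\,1-2\varepsilon_l].
\]
We only consider $l\ge l_0$, where $l_0$ is a large absolute integer. Every smallness requirement below has the form $C\Lambda^{C-cl}\le1$, so such an $l_0$ exists.

Let $\mu_l=|g_{-l-1}|\dd y$ and
\[
n_l(x):=\sup_{1/(2\Lambda)\le s\le2}A_s[\psi(g_{-l-1})](x).
\]
Let $\CR_l$ be the set of those $x$ with $n_l(x)>0$ for which some $s\in I$ satisfies
\begin{gather*}
\mu_l(B(x,s))\le2n_l(x)|B_s|,\\
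\mu_l\big(\CS(x,s)\setminus B(y,\rho_l)\big)\ge\rho_l\,n_l(x)|B_s|\quad\text{for all }y\in\CS(x,s),
\end{gather*}
the shell being formed with $\delta=\delta_l$.

For a fixed $x$ write $u_l(s)=A_sf_{-l}(x)$, $v_l(s)=A_sg_{-l}(x)$ and $U_l(s)=s^\beta u_l(s)$. Call $s\in J_l$ \emph{$(l,\eta)$-good} if
\[
U_l(t)\le U_l(s)+\eta|t-s|\qquad\text{for all }t\in J_l .
\]
We produce good radii by penalization, as in Ekeland's principle \cite{Ek}: a maximizer of $U_l(t)-\eta|t-t_0|$ on $J_l$ is $(l,\eta)$-good.

\begin{lemma}\label{lem:step}
Let $l\ge l_0$ and $x\notin\CR_l$. Suppose that $\bar s$ is $(l+1,\bar\eta)$-good, $\dist(\bar s,\partial I)>4\delta_l$ and $\Psi(v_{l+1}(\bar s))>0$. Put $\eta=2\bar\eta+\Lambda^{-l/4}n_l(x)$. Then there is an $(l,\eta)$-good radius $s$ with
\[
|v_l(s)-v_{l+1}(\bar s)|\lesssim\Lambda\big(\rho_ln_l(x)+\eta\big).
\]
\end{lemma}

\begin{proof}
Write $n=n_l(x)$, $b=n+\bar\eta$, $\bar U=U_{l+1}(\bar s)$ and $G=g_{-l-1}$. By \eqref{eq:bad}, $n>0$ and
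\begin{equation}\label{eq:mass}
\mu_l(B(x,\bar s))\le2n|B_{\bar s}| .
\end{equation}
By \eqref{eq:dr}, it follows that $|u_{l+1}'|\lesssim n$ on $[\bar s-2\varepsilon_l,\bar s]$. Goodness gives $|U_{l+1}'(\bar s)|\le\bar\eta$, and hence $\beta\bar U\lesssim b$.

\emph{Choice of $s$.} The kernel $\chi_{B_t}*\phi_{-l}$ is radially nonincreasing, equals $1$ on $B_{t-\varepsilon_l}$ and vanishes outside $B_{t+\varepsilon_l}$. So $u_l(t)$ is a weighted mean of values $u_{l+1}(t')$ with $|t'-t|\le\varepsilon_l$. If $t\in J_l$, these $t'$ lie in $J_{l+1}$, and $(t/t')^\beta=1+O(\beta\Lambda\varepsilon_l)$. With $t_0=\bar s-\varepsilon_l$, we deduce that
\begin{align*}
U_l(t)&\le\bar U+\tfrac32\bar\eta|t-t_0|+C\Lambda\varepsilon_lb\qquad(t\in J_l),\\
U_l(t_0)&\ge\bar U-C\Lambda\varepsilon_lb .
\end{align*}
The first bound uses goodness, the second uses the bound on $u_{l+1}'$, and both use $\beta\bar U\lesssim b$.

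Let $s$ maximize $U_l(t)-\eta|t-t_0|$ on $J_l$. Since $\eta-\frac32\bar\eta\ge\Lambda^{-l/4}b$, the two bounds give $|s-t_0|\lesssim\Lambda^{1-3l/4}$. Hence $|s-\bar s|\le\delta_l$ and $|U_l(s)-\bar U|\lesssim\delta_lb$. In particular $s$ is interior to $J_l$, so $|U_l'(s)|\le\eta$. From $su_l'(s)=s^{1-\beta}U_l'(s)-\beta s^{-\beta}U_l(s)$, and the same formula at level $l+1$, we conclude that
\begin{equation}\label{eq:match}
|s\,u_l'(s)-\bar s\,u_{l+1}'(\bar s)|\lesssim\eta+\Lambda^2\delta_lb\lesssim\eta .
\end{equation}

\emph{Comparison of the gradients.} Let
\[
a=|B_s|^{-1}\chi_{B(x,s)}*\phi_{-l},\qquad\bar a=|B_{\bar s}|^{-1}\chi_{B(x,\bar s)},\qquad m=\int a\dd\mu_l .
\]
Then $\Delta:=v_l(s)-v_{l+1}(\bar s)=\int(a-\bar a)G$. By \eqref{eq:dr}, $\int a\,G\cdot(y-x)$ differs from $su_l'(s)$ by at most $\varepsilon_lm$. So \eqref{eq:match} gives
\[
\Big|\int(a-\bar a)\,G\cdot(y-x)\Big|\lesssim\eta+\varepsilon_lm .
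\]
Outside the shell $\CS=\CS(x,\bar s)$ we have $|a-\bar a|\lesssim\Lambda^2\delta_l\bar a$, while $|a-\bar a|\lesssim|B_{\bar s}|^{-1}$ everywhere. Since $x\notin\CR_l$ and \eqref{eq:mass} holds, some $y_0\in\CS$ satisfies $\mu_l(\CS\setminus B(y_0,\rho_l))\le\rho_ln|B_{\bar s}|$. Splitting into $\CS^c$, $\CS\cap B(y_0,\rho_l)$ and $\CS\setminus B(y_0,\rho_l)$, we get
\[
\int|a-\bar a|\,|y-y_0|\dd\mu_l\lesssim\Lambda^2\delta_ln+\rho_l(m+n)+\rho_ln .
\]
Lemma \ref{lem:pivot} now yields $|\Delta|\lesssim\Lambda(\rho_l(m+n)+\eta)$. Finally,
\[
m=e\cdot v_l(s)+\int a\,\psi(G)\le|\Delta|+3n,
\]
and the term $\Lambda\rho_l|\Delta|$ can be absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
We need a second kind of step near the endpoints of $I$. Let
\[
\tilde n_l(x):=\sum_{t\in\partial I}\frac1{|B_t|}\int_{||y-x|-t|\le5\delta_l}\psi(g_{-l-1}(y))\dd y .
\]
Suppose that $\dist(\bar s,\partial I)\le4\delta_l$, and put $s=\bar s-\varepsilon_l$. The function $\chi_{B_{\bar s}}-\chi_{B_s}*\phi_{-l}$ takes values in $[0,1]$ and is supported in $\bar s-2\varepsilon_l\le|y|\le\bar s$. By convexity and homogeneity,
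\begin{equation}\label{eq:edge}
\Psi(v_{l+1}(\bar s))\le\Psi(v_l(s))+C\tilde n_l(x),\qquad\dist(s,\partial I)\le4\delta_{l-1}.
\end{equation}

Fix $x$ and a large integer $l_1$, and let $r=r_0(x)$. If $r\in\partial I$, set $s_{l_1}=r$. Otherwise let $s_{l_1}$ maximize $U_{l_1}(t)-\delta_{l_1}|t-r|$ on $J_{l_1}$, so that it is $(l_1,\delta_{l_1})$-good. We have $\|f_{-l}-f\|_\infty\le2\varepsilon_l\|g\|_\infty$, and $r$ is a maximizer on $I$. Therefore $|s_{l_1}-r|\le4\|g\|_\infty\varepsilon_{l_1}/\delta_{l_1}$ for large $l_1$. In both cases $v_{l_1}(s_{l_1})\to V_0(x)$ as $l_1\to\infty$.

For $l=l_1-1,\dots,l_0$, apply to $\bar s=s_{l+1}$ the first rule that fits.
\begin{enumerate}[i)]
\item If $\dist(\bar s,\partial I)\le4\delta_l$, define $s_l$ by \eqref{eq:edge}.
\item If $\Psi(v_{l+1}(\bar s))=0$, stop.
\item If $x\in\CR_l$, stop, and use $\Psi(v_{l+1}(\bar s))\le2n_l(x)$.
\item Otherwise, define $s_l$ by Lemma \ref{lem:step}.
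\end{enumerate}
Once rule i) applies, it applies at all later steps. So $\bar s$ is good whenever rule iv) is reached. The parameters $\eta$ that occur have sum at most
\[
2^{l_1+1}\delta_{l_1}+\sum_{l\ge l_0}2^{l+1}\Lambda^{-l/4}n_l(x),
\]
and $2^l\Lambda^{-l/4}\le\rho_l$. As $\Psi$ is $3$-Lipschitz, letting $l_1\to\infty$ gives
\begin{equation}\label{eq:pointwise}
\Psi(V_0)\le\sup_{1/(2\Lambda)\le s\le2}\Psi(A_sg_{-l_0})+C\sum_{l\ge l_0}\big(\Lambda\rho_ln_l+\tilde n_l+n_l\chi_{\CR_l}\big).
\end{equation}

Lemma \ref{lem:sphere} bounds the integral over $\Omega$ of the first term by $CK_d\int_{\Omega+B_4}\psi(g_{-l_0})$. This is acceptable because $l_0$ is absolute.

For the other terms put $Q_l=\int_{\Omega+B_4}\psi(g_{-l-1})$, and define $n_l^*$ like $n_l$ but with radii up to $3$. Discretizing the radii with ratio $1+1/(10d)$, and using Fubini's theorem, we obtain
\[
\int_{\Omega+B_{\Lambda^{-2}}}n_l^*\lesssim\Lambda^2Q_l,\qquad\int_\Omega\tilde n_l\lesssim\Lambda^2\delta_lQ_l .
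\]
Cover $\Omega\cap\CR_l$ by the sets $A$ on which $2^i\le n_l<2^{i+1}$ and an admissible radius lies in $[R,(1+1/d)R]$. Here $i\in\Z$, and $O(\Lambda^2)$ values of $R$ suffice. Lemma \ref{lem:shell} applies to $A$ with $m=12\cdot2^i|B_R|$, $\rho=\rho_l$ and $\delta=\delta_l$. Moreover, $n_l^*\gtrsim2^i$ on $A+B_{\Lambda^{-2}}$. Summing over $i$ and $R$,
\[
\int_{\Omega\cap\CR_l}n_l\lesssim\Lambda^4\delta_l\rho_l^{-6}\int_{\Omega+B_{\Lambda^{-2}}}n_l^*\lesssim\Lambda^{6-l/8}Q_l .
\]
So the $l$-th term in \eqref{eq:pointwise} contributes $\lesssim\Lambda^{6-l/16}Q_l\le2^{-l}Q_l$, where we used $\Lambda\ge2^{20}$ and $l\ge l_0$.
\end{proof}

\section{Boundedness for $0<\beta\le1$}\label{sec:small}

\subsection{The direction at each scale}

Let $\nu_k=g_k/|g_k|$, taken to be a fixed unit vector where $g_k=0$, and put
\[
X_k:=\phi_{k+1}*\nu_{k+1}.
\]
Then $|X_k|\le1$. The Lipschitz constant and the divergence of $X_k$ are both bounded by $d/\ell_{k+1}=2^{-20}/\ell_k$. Also,
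\begin{equation}\label{eq:Xg}
\int X_k\cdot g_k=\|g_{k+1}\|_1 .
\end{equation}

\begin{lemma}\label{lem:D}
There are functions $D_k\ge0$ such that
\[
\tfrac32|V_k|\le4X_k\cdot V_k+D_k,\qquad\int D_k\lesssim K_d\,\CE_k .
\]
\end{lemma}

\begin{proof}
Let $R=\ell_{k+1}-6\ell_k$ and
\[
D_k(x):=\frac2{|B_{\ell_{k+1}}|}\int_{B(x,R)}\Psi_{\nu_{k+1}(z)}(V_k(x))\dd z .
\]
Average $2|V_k(x)|-4\nu_{k+1}(z)\cdot V_k(x)$ over $z\in B(x,\ell_{k+1})$. The points outside $B(x,R)$ form a proportion at most $6d/\Lambda\le1/12$, so they contribute at most $|V_k(x)|/2$. This gives the pointwise inequality.

For the integral, fix $z$ and apply Proposition \ref{prop:cone} with $\Omega=B(z,R)$ and $e=\nu_{k+1}(z)$. The kernel $\Phi_j=\phi_{k+1}*\cdots*\phi_{k-j+1}$ equals $|B_{\ell_{k+1}}|^{-1}$ on $B_{R+4\ell_k}$, and $\Phi_j*g_{k-j}=g_{k+1}$. Hence
\[
\frac1{|B_{\ell_{k+1}}|}\int_{B(z,R+4\ell_k)}\psi_e(g_{k-j})\le\Phi_j*|g_{k-j}|(z)-|g_{k+1}(z)| .
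\]
The integral in $z$ of the right-hand side is $\|g_{k-j}\|_1-\|g_{k+1}\|_1$.
\end{proof}

The next lemma locates the places where $X_k$ turns. It is a corona decomposition with Lipschitz boundaries, in the spirit of David and Semmes \cite{DS}. The packing is proved with a martingale, which keeps the constant absolute.

\begin{lemma}\label{lem:corona}
Fix integers $k_-<k_+$, and let all indices range over $[k_-,k_+]$. There are Borel sets $\Sigma_k$ with the following properties.
\begin{enumerate}[i)]
\item If $a<b$ and $|X_a(x)-X_b(x)|>1/8$, then $x\in\Sigma_k$ for some $a\le k<b$.
\item $\sum_k\int_{\Sigma_k+B_{10\ell_k}}|g_k|\lesssim\|g\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Let $\alpha=1/16$ and
\[
T_k(x):=\max\sum_i\big(|X_{k_i}(x)-X_{k_{i+1}}(x)|-\alpha\big)_+,
\]
where the maximum is over all sequences $k\le k_1<k_2<\dots\le k_+$. Put $T_k=0$ for $k\ge k_+$. Then $T_k$ is nonincreasing in $k$, and it is Lipschitz in $x$ with constant $2^{-18}/\ell_k$. For $a<b$,
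\begin{align}
T_a(x)&\ge T_b(x)+|X_a(x)-X_b(x)|-\alpha,\label{eq:T1}\\
T_a(x)&\le T_b(x)+\alpha\quad\text{if }\operatorname{diam}\{X_k(x):a\le k\le b\}\le\alpha.\label{eq:T2}
\end{align}
For \eqref{eq:T2}, note that terms with both indices in $[a,b]$ vanish, and that at most one term straddles $b$.

For $n\ge1$ define, with $\sup\emptyset=-\infty$,
\[
h_n(x):=\sup\big\{\ell_k-|x-z|/40:\ T_k(z)\ge n\alpha/2\big\},\qquad\Sigma_k:=\bigcup_{n\ge1}\{\ell_k\le h_n<\ell_{k+1}\}.
\]
Each finite $h_n$ is $\frac1{40}$-Lipschitz, and
\begin{equation}\label{eq:graph}
T_k(x)\ge\frac{n\alpha}2\ \Longrightarrow\ h_n(x)\ge\ell_k,\qquad h_n(x)\ge\frac{\ell_k}2\ \Longrightarrow\ T_k(x)\ge\frac{n\alpha}2-\frac\alpha4 .
\end{equation}
For the second implication, there are $j\ge k$ and $z$ with $|x-z|\le40\ell_j$ and $T_j(z)\ge n\alpha/2$; now use the Lipschitz bound for $T_j$.

In the situation of i), \eqref{eq:T1} provides $n\ge1$ with $T_b(x)+\alpha/4<n\alpha/2\le T_a(x)$. By \eqref{eq:graph}, $\ell_a\le h_n(x)<\ell_b$. This proves i).

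\emph{Counting.} If $x\in\Sigma_k+B_{12\ell_k}$, then $\ell_k/2\le h_n(x)<\ell_{k+2}$ for some $n$. Each $n$ allows at most three values of $k$, and by \eqref{eq:graph}
\[
T_{k+2}(x)<n\alpha/2\le T_k(x)+\alpha/4 .
\]
If the condition in \eqref{eq:T2} holds, at most three values of $n$ can thus arise from $k\in[a,b-2]$. Consequently,
\begin{equation}\label{eq:count}
\#\{k\in[a,b]:x\in\Sigma_k+B_{12\ell_k}\}\le11\quad\text{if }\operatorname{diam}\{X_k(x):a\le k\le b\}\le\alpha .
\end{equation}

\emph{Packing.} Let $\xi_j$, $j\in\Z$, be independent random vectors with densities $\phi_j$, and put $x_k=x+\sum_{j\le k}\xi_j$. Let $\E$ denote integration in $x\in\R^d$ followed by expectation. Each $x_k$ is distributed according to Lebesgue measure. Given $(x_j)_{j\ge k}$, the point $x_{k-1}$ is uniform on $B(x_k,\ell_k)$. Hence $Z_k:=g_k(x_k)$ is a martingale as $k$ decreases. Put
\[
Y_k:=X_k(x_k),\qquad\Delta_k:=|Z_k|-Y_k\cdot Z_k\ge0 .
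\]
Then $|x_k-x|\le2\ell_k$ and $|Y_k-X_k(x)|\le2^{-19}$. By \eqref{eq:Xg}, $\sum_k\E\Delta_k\le\|g\|_1$.

Set $\tau_0=k_+$. Let $\tau_{i+1}$ be the largest $k\in[k_-,\tau_i)$ with $|Y_k-Y_{\tau_i}|>\alpha/4$. If there is none, let $\tau_{i+1}$ and all later times equal $k_*:=k_--1$. When $\tau_{i+1}>k_*$ we have $|Y_{\tau_i}+Y_{\tau_{i+1}}|\le2-c$, so
\[
c|Z_{\tau_{i+1}}|\le\Delta_{\tau_{i+1}}+\big(|Z_{\tau_{i+1}}|-Y_{\tau_i}\cdot Z_{\tau_{i+1}}\big).
\]
The bracket is always nonnegative. By optional stopping, its integral over $\{\tau_i>k_*\}$ equals
\[
\E|Z_{\tau_{i+1}}|-\E|Z_{\tau_i}|+\E\big[\Delta_{\tau_i}\chi_{\{\tau_i>k_*\}}\big].
\]
Summing over $i$, and adding $\E|Z_{k_*}|\le\|g\|_1$ for the last step, we obtain
\begin{equation}\label{eq:stops}
\E\sum_i|Z_{\tau_{i+1}}|\,\chi_{\{\tau_i>k_*\}}\lesssim\|g\|_1 .
\end{equation}

The event $\{x_k\in\Sigma_k+B_{10\ell_k},\ \tau_{i+1}<k\le\tau_i\}$ is determined by $(x_j)_{j\ge k}$. The integral of $|Z_k|$ over it is therefore at most that of $|Z_{\tau_{i+1}}|$. The vectors $X_k(x)$ with $\tau_{i+1}<k\le\tau_i$ form a set of diameter at most $\alpha$. So by \eqref{eq:count}, for each $i$ and each path, at most $11$ of these events occur. Hence the sum in ii) is at most $11$ times the left-hand side of \eqref{eq:stops}.
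\end{proof}

\subsection{Summation over scales}

We group the scales into blocks of $N:=\lceil1/(\beta\log\Lambda)\rceil$ consecutive levels. Thus
\begin{equation}\label{eq:N}
\ell_t^\beta\ge2\ell_{t-N}^\beta,\qquad\text{and}\qquad\ell_t^\beta\le9\,\ell_{t-N}^\beta\quad\text{if }N\ge2 .
\end{equation}
For $t\in N\Z$ let $\Omega_t:=\{x:\ell_{t-N}<r(x)\le\ell_t\}$.

\begin{proposition}\label{prop:blocks}
For any Borel weights $0\le w_t\le1$,
\[
\sum_{t\in N\Z}\int_{\Omega_t}w_t(x)\,|v(x,r(x))|\dd x\lesssim K_d\Big(\|g\|_1+\sum_{t\in N\Z}\int w_t^{[10\ell_t]}|g_t|\Big).
\]
\end{proposition}

\begin{proof}
Suppose first that $N=1$, so that $v(x,r(x))=V_t(x)$ on $\Omega_t$. We have $\Psi_e+\Psi_{-e}\ge2|\cdot|$ and $\psi_e+\psi_{-e}=2|\cdot|$. Apply Proposition \ref{prop:cone} with $\pm e$ to the superlevel sets of $w_t$, and then use \eqref{eq:transfer}. This gives
\[
\int w_t|V_t|\lesssim K_d\Big(\int w_t^{[6\ell_t]}|g_t|+\CE_t\Big),
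\]
and we conclude by \eqref{eq:energy}.

Now let $N\ge2$. It suffices to treat finitely many blocks, and we take the sets $\Sigma_k$ of Lemma \ref{lem:corona} for a range containing all of them. Fix $t$ and write $t'=t-N$. Put $\kappa_t=\kappa_{t'}=1$ and
\begin{gather*}
\kappa_k(x)=\big(1-\dist(x,\Sigma_k)/\ell_k\big)_+\qquad(t'<k<t),\\
p_{a,b}=\kappa_a\kappa_b\prod_{a<k<b}(1-\kappa_k)\qquad(t'\le a<b\le t).
\end{gather*}
If each $k$ is selected independently with probability $\kappa_k(x)$, then $p_{a,b}(x)$ is the probability that $a$ and $b$ are consecutive selected levels. Hence
\[
\sum_ap_{a,b}=\kappa_b,\qquad\sum_bp_{a,b}=\kappa_a,\qquad\sum_{a,b:\ a<k\le b}p_{a,b}=1\quad(t'<k\le t).
\]

Let $F_{a,b}:=F_{[\ell_a,\ell_b]}$. By \eqref{eq:grad}, at almost every point $\nabla F_{a,b}=r_k^\beta V_k$ for some $a<k\le b$. Where $p_{a,b}>0$, Lemma \ref{lem:corona} i) gives $|X_k-X_b|\le1/8$ for all these $k$. Lemma \ref{lem:D} then gives $|V_k|\le4X_b\cdot V_k+D_k$. Moreover, $\nabla F=\nabla F_{a,b}$ almost everywhere on $\{\ell_a<r(x)\le\ell_b\}$. Therefore, almost everywhere,
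\begin{equation}\label{eq:calib}
\begin{split}
\ell_{t'}^\beta\,\chi_{\Omega_t}(x)\,|v(x,r(x))|&\le\sum_{a,b}p_{a,b}|\nabla F_{a,b}|\\
&\le4\sum_{a,b}p_{a,b}\,X_b\cdot\nabla F_{a,b}+\ell_t^\beta\sum_{t'<k\le t}D_k .
\end{split}
\end{equation}

We integrate this against $w(x):=\sup_zw_t(z)(1-|x-z|/\ell_t)_+$. This weight satisfies $w_t\le w\le1$ and $w+\ell_t|\nabla w|\le2w_t^{[2\ell_t]}$. Decompose
\[
F_{a,b}=\ell_b^\beta u(\cdot,\ell_b)+P_b-Q_{a,b},\qquad P_b:=F_{t',b}-\ell_b^\beta u(\cdot,\ell_b),\quad Q_{a,b}:=F_{t',b}-F_{a,b}.
\]
These are compactly supported Lipschitz functions, and $Q_{t',b}=0$. Since $u\ge0$, we have $0\le P_b\le\ell_t^\beta H_b$ and $0\le Q_{a,b}\le\ell_t^\beta H_a$. Integration by parts gives
\begin{multline*}
\int w\sum_{a,b}p_{a,b}X_b\cdot\nabla F_{a,b}=\sum_b\int\Big(\ell_b^\beta w\kappa_bX_b\cdot v(\cdot,\ell_b)-\dv(w\kappa_bX_b)P_b\Big)\\+\sum_{t'<a<b}\int\dv(wp_{a,b}X_b)\,Q_{a,b}.
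\end{multline*}

Let $W_t=w_t^{[2\ell_t]}$, and let $W_k$ be the characteristic function of $\Sigma_k+B_{\ell_k}$ for $t'<k<t$. For $a>t'$, the product rule gives $\sum_b|\nabla p_{a,b}|\le2W_a\sum_{k\ge a}\ell_k^{-1}$ almost everywhere. Hence
\[
w\kappa_b+\ell_b|\dv(w\kappa_bX_b)|\lesssim W_b,\qquad\ell_a\sum_b|\dv(wp_{a,b}X_b)|\lesssim W_a .
\]
The integral above is therefore
\[
\lesssim\ell_t^\beta\sum_{t'<k\le t}\int W_k\big(|v(\cdot,\ell_k)|+H_k/\ell_k\big).
\]
By \eqref{eq:calib}, \eqref{eq:N} and Lemmas \ref{lem:H} and \ref{lem:D},
\[
\int_{\Omega_t}w_t|v(x,r(x))|\dd x\lesssim\int w_t^{[6\ell_t]}|g_t|+\sum_{t'<k<t}\int_{\Sigma_k+B_{5\ell_k}}|g_k|+K_d\sum_{t'<k\le t}\CE_k .
\]
Sum over $t$, using Lemma \ref{lem:corona} ii) and \eqref{eq:energy}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main} for $d\ge2$ and $\beta\le1$]
Normalize $\|g\|_1=1$. By \eqref{eq:grad} and $\beta q=d(q-1)$,
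\begin{equation}\label{eq:qto1}
|\nabla F(x)|^q\le\omega_d^{1-q}\,|v(x,r(x))|\Big(\int_{B(x,r(x))}|g|\Big)^{q-1}.
\end{equation}
We apply Proposition \ref{prop:blocks} with $w_t(x)=(\int_{B(x,\ell_t)}|g|)^{q-1}$. Then
\[
w_t^{[10\ell_t]}(x)\le w_t^*(x):=\Big(\int_{B(x,11\ell_t)}|g|\Big)^{q-1}\le1,\qquad\|w_t^*\|_{d/\beta}\le|B_{11\ell_t}|^{\beta/d}.
\]

Let $E$ be a bounded set of finite perimeter, and write $P(E)=\sigma_dR^{d-1}$, so that $|E|\le P(E)R/d$. The field $G=\nabla(\chi_E)_t$ satisfies
\[
\|G\|_1\le P(E)\min(1,R/\ell_t),\qquad\|G\|_\infty\le d/\ell_t .
\]
By H\"older's inequality,
\[
\int w_t^*|G|\le|B_{11\ell_t}|^{\beta/d}P(E)^{1/q}(d/\ell_t)^{\beta/d}=11^\beta P(E)\,(\ell_t/R)^{\beta(d-1)/d}.
\]
Using this when $\ell_t\le R$, and the $L^1$ bound otherwise, we get
\[
\int w_t^*|G|\lesssim P(E)\min\big((\ell_t/R)^{\beta/2},R/\ell_t\big).
\]
By \eqref{eq:N}, the sum over $t\in N\Z$ is $\lesssim P(E)$. The coarea formula now gives $\sum_t\int w_t^*|g_t|\lesssim\|g\|_1=1$. Hence
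\[
\|\nabla F\|_q\le\omega_d^{-\beta/d}(CK_d)^{1/q}\lesssim\sigma_d^{-\beta/d}\sqrt d\log(2d).
\]
This is the bound in \eqref{eq:order}, since $\gamma\sim d$ and $L\sim\log(2d)$ here.
\end{proof}

\section{The case $d=1$}\label{sec:line}

On the line $\Lambda$ and $K_1$ are absolute, and we must show that $\|F'\|_q\lesssim(1-\beta)\|g\|_1$. The isoperimetric argument above is replaced by the following lemma. Let $\Omega_t':=\{x:r(x)\le\ell_t\}$.

\begin{lemma}\label{lem:line}
If $d=1$, then $\sum_{t\in N\Z}\int_{\Omega_t'+B_{10\ell_t}}|g_t|\lesssim\|g\|_1$.
\end{lemma}

\begin{proof}
For each $t\in N\Z$ and each interval $J=[n\ell_t,(n+1)\ell_t)$, $n\in\Z$, that meets $\Omega_t'$, choose $x_J\in J\cap\Omega_t'$ and put
\[
J^*:=B(x_J,13\ell_t),\qquad\lambda_J:=\ell_t^{-\beta}\sup_{r\ge\ell_t}r^\beta u(x_J,r)>0 .
\]
The mean of $f$ over $J^*$ is at most $\lambda_J$, whereas $\sup_{J^*}f\ge u(x_J,r(x_J))\ge\lambda_J$.

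On $B(x_J,11\ell_t)$, the derivative of $(\chi_{\{f>\lambda\}})_t$ vanishes unless $\lambda\in f(J^*)$. Its $L^1$ norm there is at most $|J^*\cap\{f>\lambda\}|/\ell_t\lesssim\min(1,\lambda_J/\lambda)$. If the interval $f(J^*)$ meets $[0,\lambda_J/2)$, then it contains $[\lambda_J/2,\lambda_J)$. Therefore
\[
\int_{B(x_J,11\ell_t)}|g_t|\lesssim\int_{f(J^*)\cap[\lambda_J/2,\infty)}\frac{\lambda_J}\lambda\dd\lambda\le\int_{J^*\cap\{f\ge\lambda_J/2\}}\frac{\lambda_J}{f(y)}\,|f'(y)|\dd y .
\]

It remains to see that, for fixed $y$, the numbers $\lambda_J$ with $y\in J^*$ and $\lambda_J\le2f(y)$ have sum $\lesssim f(y)$. For each $t$ there are boundedly many such $J$. Let $J$ and $J'$ be two such intervals, at levels $t\ge t'$. Then $B(x_J,r)\subset B(x_{J'},27r)$ for $r\ge\ell_t$, and so $\ell_t^\beta\lambda_J\le27\ell_{t'}^\beta\lambda_{J'}$. By \eqref{eq:N},
\[
\lambda_J\le27\cdot2^{-(t-t')/N}\lambda_{J'}\le54\cdot2^{-(t-t')/N}f(y).
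\]
In particular there is a lowest level $t'$, and we sum the geometric series from it.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main} for $d=1$]
Normalize $\|g\|_1=1$. Proposition \ref{prop:blocks} with $w_t=\chi_{\Omega_t'}$ and Lemma \ref{lem:line} give $\int|v(x,r(x))|\dd x\lesssim1$. By \eqref{eq:qto1}, $\|F'\|_q\lesssim1$. This suffices for $\beta\le1/2$.

If $\beta>1/2$, then $N=1$. Since $(1-\beta)q=1$ and $u\le1$, \eqref{eq:KS} gives $|F'|^q\le(1-\beta)^qu(x,r)/r$ at $r=r(x)$. Maximality gives $u(x,r)\lesssim u(x,r)-u(x,2r)$. Hence $u(x,r)/r\lesssim H_{k+1}(x)/\ell_{k+1}$ on $\Omega_k\subset\Omega_{k+1}'$. Lemmas \ref{lem:H} and \ref{lem:line}, with \eqref{eq:energy}, now yield $\int|F'|^q\lesssim(1-\beta)^q$.
\end{proof}

\section{Sharpness}\label{sec:lower}

Let $d\ge1$ and $0<\beta<d$. Write $M_\beta\chi_{B_1}(x)=\Phi(|x|)$, so that
\[
\Phi(|x|)=\sup_{r>0}r^{-\gamma}\,\frac{|B(x,r)\cap B_1|}{|B_1|},\qquad\frac{\|\nabla M_\beta\chi_{B_1}\|_q}{P(B_1)}=\sigma_d^{-\beta/d}\mathcal N,
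\]
where $\mathcal N^q=\int_0^\infty|\Phi'(R)|^qR^{d-1}\dd R$. By \eqref{eq:lsc} applied to radial mollifications of $\chi_{B_1}$, the next proposition completes the proof of Theorem \ref{thm:main}.

\begin{proposition}
We have $\mathcal N\gtrsim\gamma(1+\gamma)^{-1/2}L$.
\end{proposition}

\begin{proof}
Suppose first that $\gamma\le2$, so that $L\lesssim1$. We have $\Phi\ge3^{-\gamma}$ on $[1,2]$ and $\Phi\le4^{-\gamma}$ on $[5,\infty)$. By H\"older's inequality,
\[
5\mathcal N\ge\int_1^6|\Phi'|\ge3^{-\gamma}-4^{-\gamma}\gtrsim\gamma .
\]

Now let $\gamma>2$. Since $\Phi$ vanishes at infinity and $(d-q)/q=\gamma-1$, Hardy's inequality gives
\begin{equation}\label{eq:hardy}
\mathcal N^q\ge\Big(\frac\gamma2\Big)^q\int_0^\infty\big(R^{\gamma-1}\Phi(R)\big)^q\frac{\dd R}R .
\end{equation}
If $|x|=R$, $0\le s<1$ and $r^2=R^2+1-2Rs$, then $B(x,r)$ contains the cap $\{y\in B_1:y\cdot x\ge Rs\}$. Taking $s=0$ gives $R^\gamma\Phi(R)\gtrsim1$ for $R\ge\sqrt\gamma$. Then \eqref{eq:hardy} gives $\mathcal N\gtrsim\sqrt\gamma$, which suffices if $d\le100(1+\beta)$.

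In the remaining case $\gamma\sim d$. Let $2\sqrt{1+\beta}\le R\le\sqrt d$ and take $s=1/R$, so that $r^2=R^2-1$. For $s\le t\le s+R/d$ we have $1-t^2\ge(1-s^2)(1-4/d)$. The relative volume of the cap is therefore
\[
\frac{\omega_{d-1}}{\omega_d}\int_s^1(1-t^2)^{(d-1)/2}\dd t\gtrsim\frac R{\sqrt d}\,(1-R^{-2})^{(d-1)/2}.
\]
It follows that
\[
R^{\gamma-1}\Phi(R)\gtrsim d^{-1/2}(1-R^{-2})^{(\beta-1)/2}\gtrsim d^{-1/2}.
\]
This range of $R$ has logarithmic length $\sim L$, so \eqref{eq:hardy} gives $\mathcal N\gtrsim\sqrt d\,L^{1-\beta/d}$. Finally, $L^{\beta/d}\le(2+d/\beta)^{\beta/d}\lesssim1$.
\end{proof}

\end{document}
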